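\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\cR{\mathcal{R}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\eps{\varepsilon}
\def\dd{\mathrm{d}}

\begin{document}

\title{\Large\bf The boundary of the range of the two-dimensional voter model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be the set of sites that ever hold the initial opinion of the origin in the voter model on $\Z^2$. We first prove that the probability that $x$ lies on the boundary of $R$ is asymptotic to $|x|^{-2\sqrt2}$ times a slowly varying function. We then condition $R$ to reach distance $N$, and show that the counting measure on its boundary, divided by a regularly varying function of $N$ of index $4-2\sqrt2$, converges to a non-zero measure on the boundary of the range of super-Brownian motion. This confirms a suggestion of Mytnik and Perkins for the planar voter model. We also prove, up to a slowly varying factor, Krapivsky's $r^{-\sqrt8}$ law for the monomer density in planar aggregation with a point source.
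\end{abstract}

\section{Introduction and main results}

\subsection{Background and motivation}

In the voter model on $\Z^2$, every site copies at rate $1$ the opinion of a uniformly chosen neighbour. Let $\xi_t$ be the set of sites that hold at time $t$ the initial opinion of the origin, so that $\xi_0=\{0\}$. The range and its boundary are
\[
R:=\bigcup_{t\ge0}\xi_t,\qquad \partial R:=\{x\notin R:\ x\text{ has a neighbour in }R\}.
\]
The set $R$ is finite, and its coarse shape is well understood. Bramson and Griffeath \cite{BG} found the asymptotics of the survival probability. Building on Cox, Durrett and Perkins \cite{CDP}, Bramson, Cox and Le Gall \cite{BCL} proved that the process conditioned to survive converges to super-Brownian motion. Merle \cite{Merle} showed that
\begin{equation}\label{merle}
\P(x\in R)\sim\frac{2\log|x|}{\pi|x|^2}
\end{equation}
as $x\to\infty$ in any fixed direction, and Holmes and Perkins \cite{HP} proved that the rescaled range converges in the Hausdorff metric.

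The boundary of the limiting set is a fractal. Mytnik and Perkins \cite{MP} and Hong, Mytnik and Perkins \cite{HMP} showed that its dimension is $4-p$, where throughout this paper
\[
p:=2\sqrt2 .
\]
The exponent $p$ first appeared in this context in Abraham and Werner \cite{AW}. Hong \cite{Hong} constructed a local time measure on the boundary. In \cite[Section 1]{MP} it is suggested that, if the limits can be interchanged, this fractal describes the interface between visited and unvisited sites in the voter model and related systems. The convergence theorems above do not decide this, because the Hausdorff metric does not see small holes. They imply that a range of diameter $N$ has $o(N^2)$ boundary sites, and give no power saving.

The same exponent occurs in aggregation kinetics. Inject particles of mass one (monomers) at the origin of $\Z^2$ at rate $\vartheta>0$. Let all particles perform rate $1$ simple random walks and merge, adding their masses, when they meet. From the mean-field rate equations for such a system, Krapivsky \cite{Kr} derived that the stationary monomer density decays like $|x|^{-\sqrt8}$. Two is the critical dimension for coalescence, so these equations are not exact.

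We settle both questions. Each reduces to the probability that a random walk avoids a cloud of coalescing walks emitted from a point. The difficulty specific to the plane is that, by \eqref{merle}, the cloud has only about $\log r$ particles at scale $r$. A macroscopic deviation of its density should therefore cost only a power of $r$, which is also the cost of the event on which we must condition. Moreover, the expected corrections to mean-field behaviour, of relative size $1/\log r$, are not summable over dyadic scales. Our argument needs no rate of convergence.

\subsection{Super-Brownian motion and the invariance principle}

Let $\N_y$ be the canonical measure of the super-Brownian motion $X$ on $\R^2$ with generator $\frac14\Delta$ and branching mechanism $u^2$. Put $\cI:=\int_0^\infty X_t\,\dd t$ and $\cR:=\operatorname{supp}\cI$. For finite $F\subset\R^2$, the function $U_F(y):=\N_y(\cR\cap F\neq\emptyset)$ is continuous off $F$, and $U_{\{0\}}(y)=|y|^{-2}$; see \cite[Chapter VI]{LG}. Let $B(x,r)$ be the closed ball, $B(r):=B(0,r)$, and
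\[
\kappa_N:=\frac{\pi}{2\log N},\qquad m_N:=\kappa_NN^2,\qquad I_N:=\frac1{m_NN^2}\int_0^\infty\sum_{y\in\xi_t}\delta_{y/N}\,\dd t .
\]
We will use the following known results.
\begin{itemize}
\item[{\bf(K1)}] \cite{BG} $\P(\xi_t\ne\emptyset)\sim\log t/(\pi t)$. Given $\xi_t\neq\emptyset$, the variable $|\xi_t|\,\P(\xi_t\ne\emptyset)$ converges in law to a standard exponential.
\item[{\bf(K2)}] \cite[Theorem 1]{Merle} For $x\neq0$, $m_N\P([Nx]\in R)\to|x|^{-2}$, where $[Nx]$ is a lattice point nearest to $Nx$.
\item[{\bf(K3)}] \cite{BCL,HP} For $s>0$, given $\xi_{sN^2}\neq\emptyset$, the measure $I_N$ and the compact set $R/N$ converge in law to $\cI$ and $\cR$ under $\N_0(\cdot\,|X_s\ne0)$. For $r>0$, $m_N\P(R\not\subset B(rN))\to\N_0(\cR\not\subset B(r))\in(0,\infty)$.
\end{itemize}
The convergence in {\bf(K3)} is joint. Indeed, in any joint limit the set contains the support of the measure and has the same law as that support, so the two coincide. Since the total masses also converge, we have $\limsup_Nm_N\P(R\not\subset B(rN),\,\xi_{sN^2}=\emptyset)\to0$ as $s\to0$, and
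\begin{equation}\label{inv}
m_N\P\big((I_N,R/N)\in\cdot\,;\,R\not\subset B(rN)\big)\Longrightarrow\N_0\big((\cI,\cR)\in\cdot\,;\,\cR\not\subset B(r)\big).
\end{equation}

\subsection{Main results}

\begin{thrm}\label{thm1}
There is a slowly varying function $\ell$ such that
\[
\P(x\in\partial R)\sim\ell(|x|)\,|x|^{-2\sqrt2}\qquad\text{as }|x|\to\infty .
\]
\end{thrm}

\begin{thrm}\label{thm2}
Let $\vartheta>0$, and let $c_\vartheta(x)$ be the probability that $x$ carries a monomer when the source has been on since time $-\infty$. There is a slowly varying function $\ell_\vartheta$ such that $c_\vartheta(x)\sim\ell_\vartheta(|x|)|x|^{-\sqrt8}$ as $|x|\to\infty$.
\end{thrm}

With $\ell$ as in Theorem \ref{thm1}, define
\[
L_N:=\frac{2\log N}{\pi\,\ell(N)N^{4-p}}\sum_{x\in\partial R}\delta_{x/N},\qquad
\cL^\eps(\dd x):=\frac{p(p+2)}{2\,\eps^{p+2}}\,1_{\{x\notin\cR\}}\,\cI(B(x,\eps))\,\dd x .
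\]

\begin{thrm}\label{thm3}
(i) As $\eps\to0$, $\cL^\eps$ converges in $\N_0$-measure, vaguely on $\R^2\setminus\{0\}$, to a measure $\cL$. This measure is $\N_0$-a.e.\ finite, non-zero and carried by $\partial\cR$.

(ii) As $N\to\infty$,
\[
\Big((R/N,I_N,L_N),\ \P(\cdot\,|R\not\subset B(N))\Big)\stackrel{\dd}{\Longrightarrow}\Big((\cR,\cI,\cL),\ \N_0(\cdot\,|\cR\not\subset B(1))\Big)
\]
for the Hausdorff metric and the weak topology of finite measures on $\R^2$. In particular, under this conditioning, $\log|\partial R|/\log N\to4-2\sqrt2$ in probability.
\end{thrm}

\begin{remark}
We do not determine $\ell$ or $\ell_\vartheta$. We expect $\cL$ to be a multiple of the boundary local time of \cite{Hong}, but we neither prove nor use this.
\end{remark}

Several of our tools have precedents. The pairing argument in Lemma \ref{remove} is from \cite{BG}. Mean-field rates for coalescing walks in high dimensions were justified through short-time estimates by van den Berg and Kesten \cite{BK}. Hou, Ren and Song \cite{HRS} identify subsequential limits of a rescaled evolution by their initial trace for branching L\'evy processes, as we do in Proposition \ref{main}. The $L^2$ comparison of a microscopic count with a mesoscopic one follows the scheme of Garban, Pete and Schramm \cite{GPS}.

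Section \ref{S2} collects estimates for coalescing walks and introduces the test particles. The theorems are proved in Section \ref{S3}, apart from a mixing lemma whose proof is given in Section \ref{S4}.

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $O(r^{-\infty})$ for a quantity that is $O(r^{-k})$ for every $k$.

\section{Preliminaries}\label{S2}

\subsection{Clouds of coalescing walks}

For each ordered pair $(x,y)$ of neighbours, place arrows $x\to y$ at the times of a Poisson process of rate $1/4$ on $\R$. Independently, place marks on $\{0\}\times\R$ at rate $\vartheta$. The phrase ``the arrows in a region'' includes the marks there, and $\cF_t$ is generated by the arrows up to time $t$. The walk started at a space-time point follows the arrows. By duality, the set of $y$ such that the walk from $(y,-t)$ is at $x$ at time $0$ evolves in $t$ as the voter model started from $\{x\}$.

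Space-time distances are measured by $\|(x,t)\|:=|x|\vee|t|^{1/2}$, and $Q(r):=\{\|\cdot\|\le r\}$ is the box of radius $r$. The \emph{cloud} $\eta=\eta^\Sigma$ of a \emph{source} $\Sigma\subset\Z^2\times\R$ is the set of space-time points visited by the walks started in $\Sigma$. Its section at time $t$ is $\eta_t$. For $r\ge4$,
\begin{align}
\P(y\in\eta_t)&\lesssim r^{-2}\log r&&\text{if $\Sigma$ is at distance at least $r$ from $(y,t)$},\label{d1}\\
\P(y\in\eta_t)&\lesssim s\,r^{-4}\log r&&\text{if }\Sigma\subset B(y,r)^c\times[t-s,\infty).\label{d2}
\end{align}
The first bound follows from duality, {\bf(K1)} and {\bf(K3)}. For the second, note that $\P(y\in\eta_t)$ is a subsolution of the discrete heat equation off $\Sigma$. So it is at most $Cr^{-2}\log r$ times the probability that a walk travels distance $r/2$ in time $s$.

For deterministic $\Sigma$ and $y\ne y'$ we also have
\begin{equation}\label{neg}
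\P(y,y'\in\eta_t)\le\P(y\in\eta_t)\,\P(y'\in\eta_t).
\end{equation}
This is a space-time form of \cite[Lemma 1]{Ar}. To see it, run the dual voter model with opinion $+1$ at $y$, $-1$ at $y'$ and $0$ elsewhere. It is monotone and jumps only between comparable states, so its trajectory has positive correlations by Harris' theorem \cite{Ha}. The event that $+1$ reaches $\Sigma$ is increasing, and the event that $-1$ reaches $\Sigma$ is decreasing.

Let $F\subset\R^2$ have one or two points. For each $x\in F$ fix lattice points $x_N$ with $x_N/N\to x$. We say that $\Sigma=\Sigma_N$ is \emph{concentrated at $F$} if it lies within distance $o(N)$ of the lines $\{x_N\}\times\R$ and contains these lines. When $F=\{0\}$, we also allow $\Sigma$ to be the set of marks.

\begin{lemma}\label{lln}
If $\Sigma$ is concentrated at $F$ and $\varphi\in C_c(\R^2\setminus F)$, then $\kappa_N\sum_{y\in\eta_t}\varphi(y/N)\to\int\varphi U_F$ in probability, uniformly in $t$.
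\end{lemma}
\textbf{Proof: } We may take $\varphi\ge0$. Enlarge $\Sigma$ to the cylinders of radius $\zeta N$ about the lines. By \eqref{inv} and \eqref{d1}, the mean of the normalized sum for the enlarged cloud tends to $\int\varphi U_F$ as $N\to\infty$ and then $\zeta\to0$. By \eqref{neg}, its variance is $O(\kappa_N)$. By \eqref{inv} and {\bf(K2)}, for $x\ne0$,
\begin{equation}\label{near}
\lim_{\zeta\to0}\limsup_{N\to\infty}m_N\P\big(R\cap B(Nx,\zeta N)\ne\emptyset,\ [Nx]\notin R\big)=0 .
\end{equation}
So the enlargement has a negligible effect in $L^1$ when $\Sigma$ contains the lines.

It remains to compare the marks with the line $\{0\}\times\R$. Start the voter model at $[Nx]$. It dominates the process in which the origin is frozen at the other opinion. Let $\Lambda$ be the total occupation time of the four neighbours of the origin in the frozen process. Given that process, the origin is never reached with probability $e^{-\Lambda/4}$. Hence $\E[e^{-\Lambda/4};\Lambda>0]=o(1/m_N)$ by \eqref{near}. When the origin copies an occupied neighbour, it has a fixed chance of meeting a mark within unit time and before it copies again. Using alternate unit time intervals, we see that no mark is reached with conditional probability at most $e^{-c\Lambda}$. Since $\P(\Lambda>0)\lesssim1/m_N$, H\"older's inequality gives $\E[e^{-c\Lambda};\Lambda>0]=o(1/m_N)$.
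\hfill$\Box$

\medskip
The next lemma says that a small box has little influence at later times, whatever happens inside it.

\begin{lemma}\label{remove}
For $t>0$, $\displaystyle\lim_{\zeta\to0}\limsup_{N\to\infty}\kappa_N\E\big|\eta^{Q(\zeta N)}_{tN^2}\big|=0$.
\end{lemma}
\textbf{Proof: } Put $r=\zeta N$ and $n(s)=\E|\eta_s^{Q(r)}|$, which is non-increasing for $s>r^2$. By \eqref{d1} and \eqref{d2}, for fixed $M\geq2$ and large $N$,
\[
n(2r^2)\lesssim\log N,\qquad \E\big|\eta^{Q(r)}_s\setminus B(M\sqrt s)\big|\lesssim M^{-2}\log N\quad(2r^2\le s\le tN^2).
\]
Suppose that $n(tN^2)\ge\eps\log N$, and choose $M$ so that the last bound is at most $\frac\eps4\log N$. Let $[s_0,2s_0]\subset[2r^2,tN^2]$. Cover $B(M\sqrt{2s_0})$ by at most $\frac\eps4\log N$ squares of side $l$, where $l^2=C(\eps)s_0/\log N$. At each time in $[s_0,2s_0]$, we can form on average at least $\frac\eps4\log N$ disjoint pairs of particles sharing a square. Each pair coalesces within time $l^2$ with probability at least $c/\log N$. So $n$ drops by at least $c\eps/4$ in time $l^2$, and $n(s_0)-n(2s_0)\ge c(\eps)\log N$. This can happen for at most $C'(\eps)$ successive doublings of time, which bounds $t/\zeta^2$ in terms of $\eps$.
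\hfill$\Box$

\subsection{Hitting estimates for paths}

For a path $\gamma$ and a time interval $J=[s,s']$, let
\[
\operatorname{cap}(\gamma,J):=\sum_y\P(\text{the walk from $(y,s)$ meets $\gamma$ during }J).
\]
This is monotone and subadditive in $J$, because counting measure is invariant for the walk. If $\gamma$ is an independent random walk, then $\operatorname{cap}(\gamma,J)$ is the conditional mean, given $\gamma$, of the range of a rate $2$ walk. By the mean and the law of large numbers for the planar range \cite{DE},
\begin{equation}\label{range}
\frac{\log|J|}{2\pi|J|}\operatorname{cap}(\gamma,J)\to1\quad\text{in $L^1$ as }|J|\to\infty .
\end{equation}

Cut time into blocks of length $\sqrt r$. A path of duration at most $r^3$ is \emph{$r$-regular} if its diameter on each block is at most $r^{1/3}$, and the sum of its capacities over any $\lceil\sqrt r\rceil$ consecutive blocks is at most $C_0r/\log r$. For such a path,
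\begin{equation}\label{cap}
\operatorname{cap}(\gamma,J)\lesssim(|J|+r)/\log r .
\end{equation}
For a random walk, the block capacities are i.i.d., with mean $O(\sqrt r/\log r)$ and $k$-th moment $O(r^{k/2})$. So if $C_0$ is large, Rosenthal's inequality shows that the walk is $r$-regular with probability $1-O(r^{-\infty})$. All our normalizations will be at least a negative power of $N$, so we discard paths that are not $N$-regular without further comment.

\begin{lemma}\label{hit}
Let $\Gamma$ be a part of the graph of an $r$-regular path, with times in an interval $J$. Let $\Sigma$ be a source, possibly a single point, at distance at least $2\sqrt r$ from $\Gamma$. Suppose that $\P(y\in\eta_t)\le D$ for all $(y,t)$ within distance $\sqrt r$ of $\Gamma$. Then
\[
\P(\eta\cap\Gamma\ne\emptyset)\lesssim D\,(|J|+r)/\log r+O(r^{-\infty}).
\]
\end{lemma}
\textbf{Proof: } Consider a block containing a point $(z,s)$ of $\Gamma$. A walk from $\Sigma$ that meets $\Gamma$ in this block either lies in $B(z,\sqrt r/2)$ when the block begins, or enters this ball and then travels distance $\sqrt r/4$ within the block. The first case has probability at most $D$ times the capacity of the block. The second has probability $O(r^{-\infty})$. Now sum over the blocks.
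\hfill$\Box$

\begin{lemma}\label{box}
Let $M\geq 2$, and let $\Gamma\subset Q(r/M)$ consist of at most two pieces of $r$-regular paths. Let $E$ be the event that no walk started in $\Sigma\cap Q(r)$ meets $\Gamma$ before leaving $Q(r)$. Let $E^+$ be the event that no walk started in $\Sigma\cup Q(r)^c$ meets $\Gamma$. Then
\[
E^+\subset\{\eta^\Sigma\cap\Gamma=\emptyset\}\subset E,\qquad \P(E^+)\ge\big(1-CM^{-2}-Cr^{-1}\big)\P(E).
\]
Both events depend only on $\Sigma\cap Q(r)$ and on the arrows that start or end in $Q(r)$.
\end{lemma}
\textbf{Proof: } Only the inequality needs proof. Condition on the marks, and take two independent systems of arrows $\omega,\omega'$. Let $\alpha$ be the set of points visited in $\omega$ by walks from $\Sigma\cap Q(r)$ before they leave $Q(r)$. Form a third system by using $\omega$ at the sites currently occupied by $\alpha$, and $\omega'$ elsewhere. The choice is predictable, so this is again a Poisson system, and it produces the same set $\alpha$.

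In the third system, a walk from $Q(r)^c$ follows $\omega'$ until it joins $\alpha$. It then stays in $\alpha$ until it is again in $Q(r)^c$. Thus the cloud of $\Sigma\cup Q(r)^c$ is contained in the union of the independent sets $\alpha$ and $\eta^{Q(r)^c}(\omega')$. Apply Lemma \ref{hit} and \eqref{d1} to the latter.
\hfill$\Box$

\medskip
We fix $M_0$ such that $\P(E^+)\ge\frac12\P(E)$ for $M=M_0$ and all large $r$.

\subsection{Test particles}

A \emph{test particle} consists of a source $\Sigma$ and a rate $1$ random walk $(\gamma_t)_{t\ge0}$ independent of the arrows. Its \emph{trace} is the graph of $\gamma$. Let $K$ be the set of the four neighbours of $0$. We use three types.
\begin{itemize}
\item[{\bf(B)}] $\Sigma=(\{0\}\times\R)\cup(K\times(0,\infty))$ and $\gamma_0=e'$. Here $(e,e')$ is uniform among the $12$ pairs of neighbours with $e\in K$ and $e'\ne0$. The point $(e,0)$ is added to the trace.
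\item[{\bf(M)}] $\Sigma$ is the set of marks and $\gamma_0=0$.
\item[{\bf(V)}] $\Sigma=\{0\}\times\R$ and $\gamma_0$ is uniform on $B(\eps N)\cap\Z^2$.
\end{itemize}
The added point in {\bf(B)} does not affect the estimates above. Let $A(t)$ be the event that $\eta^\Sigma$ misses the trace up to time $t$, and set
\[
\sigma_r:=\inf\{t\ge0:\|(\gamma_t,t)\|\ge r\},\qquad S(r):=\P(A(\sigma_r)).
\]
Note that $A(r^2)\subset A(\sigma_r)$. Let $E(r)$ be the event $E$ of Lemma \ref{box} for the trace up to time $\sigma_{r/(2M_0)}$. Then
\begin{equation}\label{inner}
A(\sigma_{r/(2M_0)})\subset E(r),\qquad\P(E(r))\le2S(r/(2M_0))+O(r^{-\infty}).
\end{equation}

\begin{lemma}\label{rep}
For $|x|>1$, with subscripts indicating the type,
\[
\P(x\in\partial R)=3\int_0^\infty\P(A_{\rm B}(t),\gamma_t=x)\,\dd t,\qquad c_\vartheta(x)=\vartheta\int_0^\infty\P(A_{\rm M}(t),\gamma_t=x)\,\dd t .
\]
\end{lemma}
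\textbf{Proof: } By symmetry, the first quantity is the probability that the opinion of $x$ reaches $K$ but never $0$. Consider the first time $t$ at which it reaches $K$. In the dual picture there is an arrow $e\to e'$ at time $-t$ such that the walk from $(e',-t)$ is at $x$ at time $0$, while no walk from $\{0\}\times\R$ or $K\times(-t,\infty)$ is. There is exactly one such arrow on our event, and none otherwise.

Apply the Mecke formula, with $12$ pairs of rate $1/4$ each. The added arrow changes the cloud only if the cloud contains $(e,-t)$, and then the event fails. A walk that meets the cloud stays in it, and until then the two use different arrows. So they may be taken independent. This gives the first formula. The second is the Mecke formula for the marks.
\hfill$\Box$

\medskip
Let $q_t$ be the transition density for $\frac14\Delta-2|x|^{-2}$. If $\theta$ is the angle between $x$ and $y$, the standard expansion in modified Bessel functions is
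\[
q_t(x,y)=\frac1{\pi t}e^{-(|x|^2+|y|^2)/t}\sum_{n\in\Z}\mathrm{I}_{\sqrt{n^2+8}}\Big(\frac{2|x||y|}t\Big)e^{in\theta}.
\]
Hence, as $x\to0$, in $L^1(\dd y)$ and locally uniformly in $t>0$,
\begin{equation}\label{g}
\frac{q_t(x,y)}{|x|^p}\to g_t(y):=\frac{|y|^pe^{-|y|^2/t}}{\pi\Gamma(p+1)t^{p+1}}.
\end{equation}
A direct computation gives $\int_0^\infty g_t(y)\,\dd t=|y|^{-p}/(\pi p)$.

\section{Proof of the main results}\label{S3}

Our main tool says that conditioning on events in small boxes, however unlikely, does not change later avoidance probabilities. Let $\Sigma$ be concentrated at $F$. For a space-time set $\Gamma$, let $\Psi(\Gamma)$ be the probability that the cloud of the lines $\{x_N\}\times\R$, $x\in F$, misses $\Gamma$.

\begin{lemma}\label{mix}
Let $b<b'$ and let $\cG$ be a $\sigma$-field independent of the arrows. Let $\Gamma\subset\Z^2\times[bN^2,b'N^2]$ be $\cG$-measurable and consist of at most two pieces of $N$-regular paths. Let $Y_N\ge0$ be $\cG\vee\cF_{bN^2}$-measurable. Assume the following.
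\begin{enumerate}
\item[(a)] There are at most two space-time points, whose rescaled positions converge to distinct points of $\R^2\times(-\infty,b)$, with this property. For each small $\zeta>0$ we have $Y_N\le Y_N^\zeta$, where $\limsup_N\E Y^\zeta_N<\infty$ and $Y_N^\zeta$ depends only on $\cG$ and the arrows that start or end in the boxes of radius $\zeta N$ about these points.
\item[(b)] $\inf_{\mathcal K}\limsup_N\E[Y_N;\Gamma\not\subset N\mathcal K\times\R]=0$, where $\mathcal K$ runs over compact subsets of $\R^2\setminus F$.
\end{enumerate}
Then
\begin{equation}\label{mix1}
\E\big[Y_N\big(1_{\{\eta^\Sigma\cap\Gamma=\emptyset\}}-\Psi(\Gamma)\big)\big]\to0 .
\end{equation}
Moreover, let $\gamma$ be a random walk started at time $bN^2$ in $N\mathcal K$. Then in probability, uniformly in the starting point and in $s\in[b,b']$,
\begin{equation}\label{mix2}
\Psi\big(\gamma[bN^2,sN^2]\big)-\exp\Big\{-\int_b^s2U_F(\gamma_{uN^2}/N)\,\dd u\Big\}\to0 .
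\end{equation}
\end{lemma}
The proof is given in Section \ref{S4}.

\subsection{One test particle}

In Proposition \ref{main} and Lemma \ref{outer} we allow a slightly more general setting, which may depend on $N$. The walk $\gamma$ starts in $B(\rho)$, where $\rho\ge1$. The source lies in $B(\rho)\times\R$, and it either contains $\{0\}\times\R$ or is the set of marks. A piece $\Gamma^0\subset Q(\rho)$ of the trace of another, independent walk may be added to the set that must be missed in each event $A(t)$. The bound \eqref{inner} remains valid for $r\ge2M_0\rho$.

\begin{prop}\label{main}
Suppose that along a sequence $N\to\infty$ we have $\rho=o(N)$, $S(N)\ge N^{-C}$, and $\limsup S(\lambda N)/S(N)<\infty$ for every $\lambda\in(0,1)$. Then, for a universal constant $c_0>0$:
\begin{enumerate}
\item[(i)] $S(\lambda N)/S(N)\to\lambda^{-p}$ for every $\lambda>0$;
\item[(ii)] for $t>0$, $N^2\P(A(tN^2),\gamma_{tN^2}=[Ny])/S(N)\to c_0g_t(y)$, locally uniformly in $y\ne0$ and in $L^1(\dd y)$.
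\end{enumerate}
\end{prop}
\textbf{Proof: } \textbf{Step 1: subsequential limits.} Let $\mu_t^N:=\P(A(tN^2),\gamma_{tN^2}/N\in\cdot)/S(N)$. Its mass is bounded for each $t$. The strong Markov property at $\sigma_{rN/2}$ gives, for large $N$,
\begin{equation}\label{tail}
\mu^N_t(B(r)^c)\lesssim\frac{S(rN/2)}{S(N)}\cdot\frac t{r^2}.
\end{equation}
So we may pass to a subsequence along which $\mu^N_t\to\mu_t$ weakly for all rational $t$.

For $0<a<t$ and bounded continuous $f\ge0$, apply Lemma \ref{mix} on $[a,t]$ with
\[
Y_N=1_{A(aN^2)}f(\gamma_{tN^2}/N)/S(N),\qquad Y_N^\zeta=\|f\|_\infty1_{E(\zeta N)}/S(N).
\]
Condition (a) follows from \eqref{inner} and the hypotheses. Condition (b) holds because the weighted law of the path is dominated by a multiple of that of a free walk started from $\mu^N_{a/2}$, and planar Brownian motion does not hit points. We conclude that $\mu^N_t$ converges for every $t$, and that $\mu_t(\dd y)=\int\mu_a(\dd x)q_{t-a}(x,y)\,\dd y$.

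By \eqref{tail}, $\mu_a(B(r)^c)\to0$ as $a\to0$ for each $r>0$. Let $c_a=\int_{B(r)}|x|^p\mu_a(\dd x)$. Given $\delta>0$, \eqref{g} shows that $\|\mu_t-c_ag_t\|_1\le\delta c_a+o(1)$ as $a\to0$, provided $r$ is small. Thus $c_a$ stays bounded. Its limit points do not depend on $r$ or $t$. Hence $\mu_t=cg_t$ for all $t$, with some $c\in[0,\infty)$.

\textbf{Step 2: proof of (i).} Let $W$ have generator $\frac14\Delta$. For $a<\lambda^2$ put
\[
H(\lambda,a):=\int g_a(x)\,\E_x\exp\Big\{-\int_0^\sigma\frac{2\,\dd s}{|W_s|^2}\Big\}\dd x,\qquad\sigma:=\inf\{s:|W_s|\ge\lambda\}\wedge(\lambda^2-a).
\]
By scaling, $H(\lambda,a)=\lambda^{-p}H(1,a/\lambda^2)$. Let $\sigma'$ be the first time after $aN^2$ at which $\|(\gamma_t,t)\|\geq\lambda N$. By Lemma \ref{mix}, $\P(A(\sigma'))/S(N)\to cH(\lambda,a)$. The events $A(\sigma')$ and $A(\sigma_{\lambda N})$ differ only if $A(\sigma_{\lambda N/2})$ occurs and the walk then travels distance $\lambda N/2-1$ within time $aN^2$. Therefore
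\[
\limsup_N\big|S(\lambda N)/S(N)-cH(\lambda,a)\big|\le C(\lambda)\,a .
\]
The case $\lambda=1$ shows that $c>0$ and $H(1,0+)=1/c$. So $c=c_0$ is universal, and (i) holds along the whole sequence.

\textbf{Step 3: proof of (ii).} If $A(tN^2)$ is replaced by $A((t-h)N^2)$, the local central limit theorem gives the limit $c_0e^{h\Delta/4}g_{t-h}(y)$. To bound the error, condition on the past at time $tN^2/2$, and recall that $\P(A(tN^2/2))\lesssim S(N)$. The walk then ends at $[Ny]$ with probability $O(N^{-2})$. By time reversal, it does so after visiting $B(N|y|/2)$ during the last $hN^2$ units of time with probability $O(hN^{-2})$.

For the other paths, enlarge the source by $\Z^2\times\{tN^2/2\}$, which makes the later cloud independent of the past. By Lemma \ref{hit} and \eqref{d1}, it meets the final piece of the path with probability $O(h)$. So the normalized error is $O(h)+o(1)$, and we let $h\to0$. Convergence in $L^1$ follows from Scheff\'e's lemma.
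\hfill$\Box$

\begin{lemma}\label{rv}
The functions $S_{\rm B}$ and $S_{\rm M}$ are regularly varying with index $-p$.
\end{lemma}
\textbf{Proof: } We first prove polynomial lower bounds. By {\bf(K1)} and {\bf(K3)}, the event
\[
G:=\{R\not\subset B(r),\ R\subset B(r^2),\ \xi_{r^3}=\emptyset\}
\]
has probability at least $r^{-2}$ for large $r$. On $G$, some point of $\partial R$ lies outside $B(r)$. Summing the formula of Lemma \ref{rep}, restricted to $t\le r^3$, over $|x|>r$ gives $r^{-2}\le3r^3S_{\rm B}(r)$.

Let $\Lambda_x$ be the total time during which $x\in\xi_t$. By duality,
\[
r^3S_{\rm M}(r)\ge\sum_{|x|>r}\E[\Lambda_xe^{-\vartheta\Lambda_x};G].
\]
For each $x$, the events $\{0<\Lambda_x<r^{-10}\}$ and $\{\Lambda_x>40\log r$ and some neighbour of $x$ is not in $R\}$ have probability $O(r^{-10})$. Take a union bound over $B(r^2)$ and consider the farthest point of $R$. This gives $S_{\rm M}(r)\gtrsim r^{-15-40\vartheta}$.

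For either type, choose $k>p$ such that $a_n:=2^{kn}S(2^n)\to\infty$. Call $n$ a record if $a_n=\max_{j\le n}a_j$. There are infinitely many records, and Proposition \ref{main} applies along them with $N=2^n$. Hence $a_{n+1}/a_n\to2^{k-p}>1$ along the records, so every large $n$ is a record. Since $S$ is monotone, Proposition \ref{main} now applies along all $N\to\infty$.
\hfill$\Box$

\medskip
\textbf{Proof of Theorems \ref{thm1} and \ref{thm2}: } Let $N=|x|$ and consider $N^2\P(A(tN^2),\gamma_{tN^2}=x)/S(N)$. It is bounded in $t$, by the strong Markov property at $\sigma_{N/2}$. For $t\ge2$ it is at most $Ct^{-1}S(N\sqrt{t/2})/S(N)\lesssim t^{-2}$, by Potter's bounds \cite{BGT}. Lemma \ref{rep}, Proposition \ref{main}(ii) and dominated convergence give
\begin{equation}\label{const}
\P(x\in\partial R)\sim\frac{3c_0}{\pi p}S_{\rm B}(|x|),\qquad c_\vartheta(x)\sim\frac{\vartheta c_0}{\pi p}S_{\rm M}(|x|).
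\end{equation}
Now apply Lemma \ref{rv}.
\hfill$\Box$

\medskip
We will also need a bound that is uniform over the general setting.

\begin{lemma}\label{outer}
There is a universal $C$ such that $S(r)\le C(\rho/r)^{5/2}(S(\rho)+\rho^{-6})$ for all $r\ge\rho$.
\end{lemma}
\textbf{Proof: } Put $a_n=2^{5n/2}S(2^n\rho)/(S(\rho)+\rho^{-6})$. If the lemma fails, there is a sequence of settings and records $n$ with $a_n\to\infty$. Then $n\to\infty$, and Proposition \ref{main} applies with $N=2^n\rho$. It gives $S(N/2)/S(N)\to2^p$. But at a record this ratio is at most $2^{5/2}<2^p$.
\hfill$\Box$

\subsection{Two test particles}

Consider type {\bf(V)} with $\eps$ fixed. By \eqref{mix2}, $S_{\rm V}(rN)$ and $\P(A_{\rm V}(N^2))$ converge to the corresponding probabilities for Brownian motion killed at rate $2|x|^{-2}$. For $r\geq\eps$ the first limit is comparable to $(\eps/r)^p$. Indeed, survival until time $r^2$ has this order by \eqref{g} and scaling, and reaching radius $r$ has at most this order because $|x|^p$ is harmonic for the killed motion. The second limit is asymptotic to $\frac2{p+2}\eps^p\int g_1$ as $\eps\to0$.

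From now on, let $\eps\to0$ along any sequence, and let $N\to\infty$ fast enough that $\eps N\to\infty$ and these Brownian approximations hold, with relative error $o(1)$, at all dyadic $r\in[\eps,1]$. Then Proposition \ref{main} applies to both {\bf(B)} and {\bf(V)}, and
\begin{equation}\label{SV}
S_{\rm V}(N)\sim\frac{2\eps^p}{(p+2)c_0}.
\end{equation}
Put $\beta=2.9$, and let $r_0=1$ for {\bf(B)} and $r_0=\eps N$ for {\bf(V)}. For both types,
\begin{equation}\label{potter}
S(r)+(r_0/r)^\beta\lesssim(N/r)^\beta S(N),\qquad r_0\le r\le N .
\end{equation}

Fix $T>0$ and a non-negative $f\in C_c(\R^2\setminus\{0\})$. Let $\tau_x$ be the first time at which $\xi_t$ contains a neighbour of $x$. Define
\begin{align*}
Z_{\rm B}&:=\frac1{3m_NN^2S_{\rm B}(N)}\sum_{x\in\partial R,\ \tau_x\le TN^2}f(x/N),\\
Z_{\rm V}&:=\frac1{m_NN^2S_{\rm V}(N)}\sum_{x\notin R}f(x/N)\int_0^{TN^2}\frac{|\xi_t\cap B(x,\eps N)|}{|\Z^2\cap B(\eps N)|}\,\dd t .
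\end{align*}

Take two test particles of types $i,j\in\{{\rm B},{\rm V}\}$, translated to the points $z_1=(x_1,b_1N^2)$ and $z_2=(x_2,b_2N^2)$, where $b_1,b_2\in[-T,0]$. Let their walks coalesce when their traces meet, and run them until time $0$. Write $\eta=\eta^{\Sigma_1\cup\Sigma_2}$, $w:=\kappa_NS_i(N)S_j(N)$, and
\[
\Theta^{ij}:=\frac1w\,\E\big[\Phi;\ \text{the walks have coalesced and $\eta$ misses both traces}\big].
\]
Here $\Phi=f((x_1-y)/N)f((x_2-y)/N)$, and $y$ is the common endpoint. Apply the argument of Lemma \ref{rep} to both particles, and use translation invariance to fix $x_1=0$. This gives
\begin{equation}\label{second}
m_N\E[Z_iZ_j]=\frac1{N^2}\sum_{x_2}\iint_{[-T,0]^2}\Theta^{ij}\,\dd b_1\dd b_2+o(1).
\end{equation}
The term $o(1)$ comes from pairs of boundary points associated with the same arrow. Each arrow is associated with at most three points, so this term is $O(1/(m_NN^2S_{\rm B}(N)))$. Only $|x_2|\lesssim N$ contribute to the sum.

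\begin{lemma}\label{upper}
Let $\rho$ be the maximum of $\|z_1-z_2\|$ and the two radii $r_0$. Suppose that $i=j$, or that $\|z_1-z_2\|$ exceeds a large multiple of both radii. Then $\Theta^{ij}\lesssim(N/\rho)^{3.8}$.
\end{lemma}
\textbf{Proof: } Put $\Pi=(N/\rho)^{2\beta}S_i(N)S_j(N)$. By \eqref{potter}, $\Pi\gtrsim\rho^{-6}$.

Suppose first that $\|z_1-z_2\|$ exceeds a large multiple of both radii. Let $\gamma^1,\gamma^2$ be independent, and let $\Gamma_k^0$ be the trace of $\gamma^k$ until it reaches distance $c\rho$ from $z_k$, with $c$ small. The boxes of radius $\rho/4$ about $z_1$ and $z_2$ involve disjoint sets of arrows. By \eqref{inner} and \eqref{potter},
\[
\P(\eta\text{ misses }\Gamma^0_1\cup\Gamma^0_2)\lesssim\Pi .
\]
At the first meeting point, choose $l\in\{1,2\}$ such that this point is at distance at least $\rho/2$ from $z_l$. Let the merged walk follow the other path, $\gamma^k$. This produces a coalescing pair.

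If $\Phi\ne0$, the endpoint is at distance at least $c'N$ from $x_k$. So $\eta$ must miss both $\Gamma_l^0$ and the trace of $\gamma^k$ up to distance $c'N$. For each value of $k$, Lemma \ref{outer}, with $2\rho$ in place of $\rho$, bounds the probability of this by $C(\rho/N)^{5/2}\Pi$. (If $2\rho\ge c'N$, the previous display already gives this bound.) When $\rho<N^{3/4}$ this suffices, because then $(\rho/N)^{1/2}\lesssim\kappa_N$.

When $\rho\ge N^{3/4}$, condition on $\gamma^k$, $\Gamma_l^0$ and the arrows. The rest of $\gamma^l$ is a fresh walk. It occupies a given point at distance $r\ge\rho/4$ from $z_l$ with probability $O(r^{-2})$. By Lemma \ref{hit}, it meets $\gamma^k$ in a given dyadic annulus about $z_l$, of radius at least $\rho/2$, with probability $O(\kappa_N)$. There are $O((N/\rho)^{1/2})$ relevant annuli. In all cases $w\,\Theta^{ij}\lesssim\kappa_N(\rho/N)^2\Pi$, and $2\beta-2=3.8$.

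If $i=j$ and $\|z_1-z_2\|\lesssim r_0$, then $\Pi\gtrsim1$. We use the same argument with $k=1$ and $\Gamma_2^0=\emptyset$. For type {\bf(V)}, the walk $\gamma^2$ has density $O(\rho^{-2})$ at all times, so \eqref{cap} bounds the probability of meeting within distance $C\rho$ of $z_2$ by $O(\kappa_N)$ when $\rho\ge N^{3/4}$.
\hfill$\Box$

\begin{lemma}\label{compare}
Fix $b_1<b_2<0$, and let $x_1/N$ and $x_2/N$ converge to distinct points. Then $\Theta^{ij}-\Theta^{i'j'}\to0$ for any two choices of types.
\end{lemma}
\textbf{Proof: } In this proof, times are in units of $N^2$ and lengths in units of $N$. Take $\gamma^1,\gamma^2$ independent, and let the merged walk follow $\gamma^2$. Put $\bar b=(b_1+b_2)/2$. By \eqref{cap} and the heat kernel bound, we have the following for fixed $s>0$ and large $N$.
\begin{itemize}
\item[(m1)] Given the arrows, $\gamma^2$, and $\gamma^1$ up to time $\bar b$, the walks meet during a given interval of length $s$ with probability at most $Cs\kappa_N$.
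\item[(m2)] Given the arrows, $\gamma^1$, and $\gamma^2$ up to time $b_2+s/2$, they meet during $[b_2+s,0]$ with probability at most $C(s)\kappa_N$.
\end{itemize}
Let $E_k(d)$ be the event in \eqref{inner} for particle $k$, its own source and the box of radius $d$. For small radii the two events are independent. By \eqref{potter}, each has probability at most $Cd^{-\beta}$ times the corresponding $S(N)$. We fix a small radius $c$.

\textbf{Step 1: three modifications.} For small $a>0$, let $\Gamma^a_k$ be the trace of particle $k$ during $[b_k,b_k+a]$. Define $\Theta_a$ by making the following changes in $\Theta=\Theta^{ij}$, in order.
\begin{enumerate}
\item The walks coalesce only at their first meeting after time $b_2+a$.
\item Each $\Gamma_k^a$ is required to stay within distance $a^{1/3}$ of $z_k$.
\item The cloud is allowed to meet $\gamma^1$ during $J:=[b_2-\sqrt a,\,b_2+a]$.
\end{enumerate}
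We claim that $\lim_{a\to0}\limsup_N|\Theta-\Theta_a|=0$. All versions of the event imply $E_1(c)\cap E_2(c)$. The first change matters only if the walks meet during $[b_2,b_2+a]$, so it costs $O(a)$ by (m1). If the second requirement fails for particle $k$, then $E_k(a^{1/3})$ occurs and is followed by a displacement of $a^{1/3}/2$ within time $a$. By (m1), this costs less than any power of $a$.

For the third change, fix small $s,d>0$ and distinguish three cases. Meetings before $b_2+s$ contribute $O(s)$, by (m1). Next, suppose that the meeting is later and that $\gamma^1$ comes within distance $4d$ of $x_1$ or $x_2$ during $J$. By (m2), used together with $E_1(c)\cap E_2(\sqrt s)$, this contributes at most $C(s)(d^2+\sqrt a/d^2)$.

In the remaining case, enlarge the source by the whole plane at time $\bar b$ and by the cylinders of radius $2d$ about $x_1$ and $x_2$. After time $\bar b$ and outside these cylinders, the enlarged cloud is independent of the paths and of $E_1(c)\cap E_2(d)$. By Lemma \ref{hit}, it meets $\gamma^1$ during $J$ with probability at most $C(d)\sqrt a$. Together with (m1), this case contributes at most $C'(d)\sqrt a$. The claim follows on letting $a\to0$, then $d\to0$, then $s\to0$.

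\textbf{Step 2: factorization.} In $\Theta_a$, the cloud must miss four sets. In chronological order they are $\Gamma_1^a$, the graph $\Gamma'$ of $\gamma^1$ on $[b_1+a,b_2-\sqrt a]$, the set $\Gamma_2^a$, and the joint trace $\Gamma''$ on $[b_2+a,0]$. Let $\cG$ be generated by the two paths. We remove the four conditions in reverse order.

By Lemma \ref{mix}, the indicator that $\Gamma''$ is missed can be replaced by $\Psi(\Gamma'')$, at a cost $o(1)$. Here $Y_N$ is the product of all the other factors, including $1/w$. For $Y_N^\zeta$ we take $C/w$ times the indicator that $E_1(\zeta)\cap E_2(\zeta)$ occurs and the walks meet. Its mean is bounded by (m1). Condition (b) follows as in Proposition \ref{main}, using (m1) for the path $\gamma^2$ and (m2) for the path $\gamma^1$.

Next apply Lemma \ref{box} to $\Gamma_2^a$ in the box of radius $a^{1/4}$ about $z_2$, with $M=a^{-1/12}$. This box begins at time $b_2-\sqrt a$ and does not meet $\Sigma_1$. So, given $\cG$ and the earlier arrows, $\Gamma_2^a$ is missed with probability
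\[
(1+O(a^{1/6}))\,\P(\eta^{\Sigma_2}\cap\Gamma_2^a=\emptyset\,|\,\cG).
\]
Apply Lemma \ref{mix} to $\Gamma'$ in the same way, keeping this $\cG$-measurable probability in $Y_N^\zeta$ in place of the indicator of $E_2(\zeta)$. Finally apply Lemma \ref{box} to $\Gamma_1^a$. The Markov property of the walks at times $b_k+a$ now gives
\[
\Theta_a=(1+O(a^{1/6}))\sum_{v_1,v_2}\nu_1(v_1)\nu_2(v_2)G(v_1,v_2)+o(1).
\]
Here $\nu_k$ is the translate of the measure $\mu^N_a$ of Proposition \ref{main} for particle $k$, restricted to paths satisfying the second requirement, and
\[
G(v_1,v_2)=\kappa_N^{-1}\E\big[\Psi(\Gamma')\Psi(\Gamma'')\Phi;\ \text{the walks meet in }[b_2+a,0]\ \big|\ \gamma^1_{b_1+a}=v_1,\ \gamma^2_{b_2+a}=v_2\big].
\]
The function $G$ does not depend on the types. By (m1), it is bounded uniformly in $a$. Removing the restriction from $\nu_k$ costs less than any power of $a$. After this, Proposition \ref{main}(ii) shows that the measures for the two types differ by $o(1)$ in total variation. Since $\Theta$ is bounded by Lemma \ref{upper}, the result follows on letting $N\to\infty$ and then $a\to0$.
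\hfill$\Box$

\medskip
\textbf{Proof of Theorem \ref{thm3}: } \textbf{Step 1: comparison in $L^2$.} Expand $m_N\E(Z_{\rm B}-Z_{\rm V})^2$ using \eqref{second}. On $\|z_1-z_2\|\le\delta N$ we drop the cross terms, which have a negative sign. Since a box of radius $r$ has volume of order $r^4$, Lemma \ref{upper} bounds the rest by $C\delta^{0.2}$. On the complement, the integrand is bounded and tends to zero almost everywhere by Lemma \ref{compare}. Hence
\begin{equation}\label{L2}
m_N\E(Z_{\rm B}-Z_{\rm V})^2\to0,\qquad m_N\E Z_{\rm B}^2\lesssim1 .
\end{equation}
Define the lattice analogue of $\cL^\eps$ by
\[
L_N^\eps:=\frac{p(p+2)}{2\eps^{p+2}N^2}\sum_{x\notin R}I_N(B(x/N,\eps))\,\delta_{x/N}.
\]
On $\{\xi_{TN^2}=\emptyset\}$, \eqref{const} and \eqref{SV} show that $Z_{\rm B}$ and $Z_{\rm V}$ equal $L_N(f)$ and $L_N^\eps(f)$, respectively, times deterministic factors tending to $c_0/(\pi p)$. Also $m_N\P(\xi_{TN^2}\ne\emptyset)\to1/T$. Since \eqref{L2} holds for every sequence $\eps\to0$ and all sufficiently fast $N\to\infty$, for each $\delta>0$ we get
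\begin{equation}\label{close}
\lim_{\eps\to0}\limsup_{N\to\infty}m_N\P\big(|L_N(f)-L_N^\eps(f)|>\delta\big)=0 .
\end{equation}

\textbf{Step 2: convergence away from the origin.} Fix $\eps$. By \eqref{near}, the indicator $1_{\{x\notin R\}}$ in $L_N^\eps(f)$ can be replaced by $1\wedge(\operatorname{dist}(x,R)/(\zeta N))$. The error vanishes in conditional probability as $N\to\infty$ and then $\zeta\to0$. Thus $L_N^\eps(f)$ converges to $\cL^\eps(f)$ jointly with \eqref{inv}, and jointly for finitely many $\eps$ and $f$.

By \eqref{close}, $\cL^\eps(f)$ is Cauchy in $\N_0$-measure, and $L_N(f)$ converges to its limit jointly with \eqref{inv}. Using a countable dense family of functions $f$, we obtain $\cL$ and vague convergence on $\R^2\setminus\{0\}$. The measure $\cL^\eps$ is carried by the $\eps$-neighbourhood of $\partial\cR$, so $\cL$ is carried by $\partial\cR$.

\textbf{Step 3: the mass near the origin.} Let $n_\delta$ be the number of $x\in\partial R\cap B(\delta N)$ with $\tau_x\le TN^2$, and fix $s>0$. In the representation of Lemma \ref{rep}, $|\xi_{sN^2}|$ counts walks that start at a common time and join the trace before meeting the cloud. Each of them moves independently of both until then. So this weight contributes a factor of at most $1+\operatorname{cap}(\gamma,[0,t])$. By \eqref{cap} with $r=\sqrt t$ and Karamata's theorem \cite{BGT}, for large $N$,
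\[
\E\big[|\xi_{sN^2}|\,n_\delta\big]\lesssim1+\int_2^\infty S_{\rm B}\big(\sqrt{t/2}\big)\Big(1\wedge\frac{\delta^2N^2}t\Big)\frac{t\,\dd t}{\log t}\lesssim\delta^{4-p}m_NN^2S_{\rm B}(N).
\]
By {\bf(K1)} and the discussion before \eqref{inv}, given $R\not\subset B(N)$ we have $|\xi_{sN^2}|\ge s'm_N$ and $\xi_{TN^2}=\emptyset$ with probability close to one, if $s$, $s'$ and $1/T$ are suitably small. Hence $L_N(B(\delta))\to0$ in conditional probability as $N\to\infty$ and then $\delta\to0$. No mass escapes to infinity, since $R/N$ is tight. This proves the convergence in (ii) and, by scaling, that $\cL$ is finite.

\textbf{Step 4: the limit is non-zero.} For $f\ne0$, Proposition \ref{main}(ii) gives $\liminf m_N\E Z_{\rm B}>0$. With \eqref{L2} and the Paley--Zygmund inequality, this yields $\N_0(\cL(f)>0)>0$.

Let $M_r$ be the total mass of the exit measure from the half-plane $\{x^{(1)}<r\}$, and let $\mathcal E_r$ be the $\sigma$-field of the paths stopped on leaving it. By the special Markov property \cite{LG95}, given $\mathcal E_r$, the continuations of these paths form a Poisson family of clusters. Its intensity is $\N_x$ integrated against the exit measure. A half-plane at distance $u$ from $x$ is hit with $\N_x$-measure $3/(2u^2)$.

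So if $M_r>0$, then with probability $\frac32e^{-3/2}$ exactly one cluster passes the level $r+\sqrt{M_r}$. The definition of $\cL^\eps$ is local, so beyond that level $\cL$ equals the measure of this cluster. By scaling and the first paragraph, there is a constant $c>0$ such that
\begin{equation}\label{trial}
\N_0(\cL\ne0\,|\,\mathcal E_r)\ge c\quad\text{on }\{M_r>0\}.
\end{equation}

Fix $r_1>0$ and work under $\mathbf P=\N_0(\cdot\,|M_{r_1}>0)$. Let $\varrho$ be the first $r\in\{r_1,r_1+\delta,\dots\}$ with $M_r\le h$. Then
\[
\mathbf P(M_\varrho=0)\le e^{-3h/(2\delta^2)}\sum_{k\ge0}\mathbf P(M_{r_1+k\delta}>0)\lesssim\delta^{-1}e^{-3h/(2\delta^2)},
\]
which tends to zero with $\delta$. Let $\cI'$ be the occupation measure of the paths before they reach level $\varrho$. It is $\mathcal E_\varrho$-measurable. The difference $\cI-\cI'$ is the occupation measure of a process with initial mass at most $h$, so it tends to zero in probability as $h\to0$.

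The event $H=\{\cL=0\}$ is determined by $\cI$. Given $\theta>0$, we can therefore choose a continuous $[0,1]$-valued functional $\phi$, then $h$, then $\delta$, such that $\mathbf E|\phi(\cI')-1_H|\le\theta$ and $\mathbf P(M_\varrho=0)\le\theta$. By \eqref{trial},
\[
\theta\ge\mathbf E[\phi(\cI');H^c]\ge c\,(\mathbf P(H)-2\theta).
\]
So $\mathbf P(H)=0$. The range enters $\{x^{(1)}>0\}$ $\N_0$-a.e., and we finish by letting $r_1\to0$.
\hfill$\Box$

\section{Proof of Lemma \ref{mix}}\label{S4}

\textbf{Step 1: the law of large numbers survives the weighting.} We claim that for $t\in[b,b']$, $\varphi\in C_c(\R^2\setminus F)$ and $\theta>0$,
\begin{equation}\label{clln}
\E\Big[Y_N;\ \Big|\kappa_N\sum_{y\in\eta_{tN^2}}\varphi(y/N)-\int\varphi U_F\Big|>3\theta\Big]\to0 .
\end{equation}
We may assume $|\varphi|\le1$. Let $\mathcal Q$ be the union of the boxes of radius $2\zeta N$ about the points in (a). Let $\eta^-$ be generated by the walks from $\Sigma\setminus\mathcal Q$, killed on entering $\mathcal Q$. Then
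\[
\eta^-\subset\eta\subset\eta^-\cup\eta^{\mathcal Q}.
\]
For small $\zeta$, the pair $(\eta^-_{tN^2},\eta^{\mathcal Q}_{tN^2})$ is independent of $Y_N^\zeta$. For the second component, this is seen by following each walk from its last visit to $\mathcal Q$.

By Lemma \ref{remove} and \eqref{neg}, we can fix $\zeta$ so that $\kappa_N|\eta^{\mathcal Q}_{tN^2}|\le\theta$ with probability tending to one. By Lemma \ref{lln}, the normalized sum over $\eta^-$ is then within $2\theta$ of $\int\varphi U_F$ with probability tending to one. The event in \eqref{clln} forces one of these two statements to fail. So the left side of \eqref{clln} is at most $o(1)\,\E Y_N^\zeta\to0$.

\textbf{Step 2: one short time step.} By (b), we may assume that $\Gamma\subset N\mathcal K\times\R$. Choose $\chi\in C_c(\R^2\setminus F)$ with values in $[0,1]$, equal to $1$ near $\mathcal K$. By (a) with one fixed $\zeta$, there is $b_0<b$ such that $Y_N$ is dominated by a $\cG\vee\cF_{b_0N^2}$-measurable variable $Y_N'$ of bounded mean.

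Let $\tilde\eta$ be the cloud of $\Z^2\times\{b_0N^2\}$ together with cylinders of radius $o(N)$ containing $\Sigma$. After time $b_0N^2$ it contains $\eta$ and is independent of $\cG$ and $Y_N'$. By \eqref{d1}, it has density $O(1/m_N)$ near $N\operatorname{supp}\chi$ during $[bN^2,b'N^2]$.

Divide $[b,b']$ at points $t_j$ into intervals of length $\delta$. Let $\Gamma_j$ be the part of $\Gamma$ with times in $[(t_j+\delta^2)N^2,t_{j+1}N^2]$. The omitted gaps have total length $O(\delta N^2)$. By Lemma \ref{hit} applied to $\tilde\eta$, ignoring them changes $\E[Y_N;\eta\cap\Gamma=\emptyset]$ by $O(\delta)+o(1)$.

Given $\cG$, let $h_j(y)$ be the probability that the walk from $(y,t_jN^2)$ meets $\Gamma_j$. Let $h_j(y,y')$ be the probability that the walks from $y$ and $y'$ both do. By \eqref{cap},
\begin{equation}\label{hs}
\sum_yh_j(y)\lesssim\delta m_N,\qquad\sum_{y\ne y'\in N\operatorname{supp}\chi}h_j(y,y')\lesssim(\delta m_N)^2 .
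\end{equation}
For the second bound, condition on the walk from $y$, which we may take to be $N$-regular. The walk from $y'$ must meet either it or $\Gamma_j$, and moves independently until then. Both sets have capacity $O(\delta m_N)$.

Define
\[
\pi_j:=\P\big(\eta\cap\Gamma_j\ne\emptyset\,\big|\,\cG\vee\cF_{t_jN^2}\big),\qquad\hat\pi_j:=\sum_{y\in\eta_{t_jN^2}}\chi(y/N)h_j(y),
\]
and
\[
\lambda_j:=\frac1{m_N}\sum_y(\chi U_F)(y/N)h_j(y).
\]
The variable $\lambda_j$ is $\cG$-measurable and $O(\delta)$. Consider the walks that start at time $t_jN^2$ where $\chi\ne1$, or later from $\Sigma$. By \eqref{d2} and Lemma \ref{hit}, they meet $\Gamma_j$ with probability $O(\delta^2)$. So $\pi_j\le\hat\pi_j+O(\delta^2)$.

Conversely, by Bonferroni's inequality, $\hat\pi_j-\pi_j$ is at most the sum of $h_j(y,y')$ over distinct $y,y'\in\tilde\eta_{t_jN^2}\cap N\operatorname{supp}\chi$. By \eqref{neg} and \eqref{hs}, the expectation of this sum against $Y_N'$ is $O(\delta^2)$.

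Because of the gap, $h_j$ is the random walk semigroup at time $\delta^2N^2$ applied to a non-negative function of total mass $O(\delta m_N)$. By the local central limit theorem, $\chi(y/N)h_j(y)/\kappa_N$ is uniformly within $o(1)$ of $\varphi(y/N)$. Here $\varphi$ belongs to a deterministic, bounded and equicontinuous family of functions supported in $\operatorname{supp}\chi$, which depends on $\delta$ but not on $N$. Apply \eqref{clln} to a finite net of this family, and to one function dominating the indicator of $\operatorname{supp}\chi$. We get $\E[Y_N(1\wedge|\hat\pi_j-\lambda_j|)]\to0$. Altogether,
\begin{equation}\label{step}
\E\big[Y_N|\pi_j-\lambda_j|\big]\le C\delta^2+o(1),
\end{equation}
where $C$ does not depend on $\delta$.

\textbf{Step 3: conclusion.} Condition successively, starting from the last interval. By \eqref{step},
\[
\E[Y_N;\eta\cap\Gamma=\emptyset]=\E\Big[Y_N\prod_j(1-\lambda_j)\Big]+O(\delta)+o(1).
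\]
The same argument applies with $Y_N=1$, with $\Gamma$ deterministic and with the lines as source. It gives $\Psi(\Gamma)=\prod_j(1-\lambda_j)+O(\delta)+o(1)$, uniformly in $\Gamma$. Letting $\delta\to0$ proves \eqref{mix1}.

Finally, let $\Gamma$ be the graph of a random walk. With probability close to one, the rescaled walk stays in a compact subset of $\R^2\setminus F$. By \eqref{range}, $m_N^{-1}\sum_yh_j(y)\to2(\delta-\delta^2)$ in probability. For fixed $\theta>0$, the sites farther than $\theta N$ from the positions of $\Gamma_j$ contribute at most $C(\theta)\delta^2$ to $\lambda_j$, by Lemma \ref{hit} for a single walk.

Since $U_F$ is continuous and the rescaled walk is tight with continuous limits, $\sum_j\lambda_j$ is a Riemann sum for the integral in \eqref{mix2}. The error vanishes in probability as $N\to\infty$ and then $\delta\to0$. This proves \eqref{mix2} for fixed $s$. Uniformity in $s$ follows from monotonicity.
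\hfill$\Box$

\small
\begin{thebibliography}{99}

\bibitem{AW} Abraham, R. and Werner, W.: Avoiding-probabilities for Brownian snakes and super-Brownian motion. \emph{Electron. J. Probab.} \textbf{2} (1997), no. 3.

\bibitem{Ar} Arratia, R.: Limiting point processes for rescalings of coalescing and annihilating random walks on $\Z^d$. \emph{Ann. Probab.} \textbf{9} (1981) 909--936.

\bibitem{BK} van den Berg, J. and Kesten, H.: Asymptotic density in a coalescing random walk model. \emph{Ann. Probab.} \textbf{28} (2000) 303--352.

\bibitem{BGT} Bingham, N. H., Goldie, C. M. and Teugels, J. L.: \emph{Regular Variation.} Cambridge University Press, 1987.

\bibitem{BCL} Bramson, M., Cox, J. T. and Le Gall, J.-F.: Super-Brownian limits of voter model clusters. \emph{Ann. Probab.} \textbf{29} (2001) 1001--1032.

\bibitem{BG} Bramson, M. and Griffeath, D.: Asymptotics for interacting particle systems on $\Z^d$. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{53} (1980) 183--196.

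\bibitem{CDP} Cox, J. T., Durrett, R. and Perkins, E. A.: Rescaled voter models converge to super-Brownian motion. \emph{Ann. Probab.} \textbf{28} (2000) 185--234.

\bibitem{DE} Dvoretzky, A. and Erd\H{o}s, P.: Some problems on random walk in space. \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.} (1951) 353--367.

\bibitem{GPS} Garban, C., Pete, G. and Schramm, O.: Pivotal, cluster, and interface measures for critical planar percolation. \emph{J. Amer. Math. Soc.} \textbf{26} (2013) 939--1024.

\bibitem{Ha} Harris, T. E.: A correlation inequality for Markov processes in partially ordered state spaces. \emph{Ann. Probab.} \textbf{5} (1977) 451--454.

\bibitem{HP} Holmes, M. and Perkins, E.: On the range of lattice models in high dimensions. \emph{Probab. Theory Relat. Fields} \textbf{176} (2020) 941--1009. Extended version: arXiv:1806.08497.

\bibitem{Hong} Hong, J.: On the boundary local time measure of super-Brownian motion. \emph{Electron. J. Probab.} \textbf{25} (2020). arXiv:2001.09137.

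\bibitem{HMP} Hong, J., Mytnik, L. and Perkins, E.: On the topological boundary of the range of super-Brownian motion. \emph{Ann. Probab.} \textbf{48} (2020) 1168--1201.

\bibitem{HRS} Hou, H., Ren, Y.-X. and Song, R.: Local properties for $1$-dimensional critical branching L\'evy process. arXiv preprint, 2024.

\bibitem{Kr} Krapivsky, P. L.: Aggregation driven by a localized source. \emph{J. Phys. A} \textbf{48} (2015). arXiv:1503.02749.

\bibitem{LG95} Le Gall, J.-F.: The Brownian snake and solutions of $\Delta u=u^2$ in a domain. \emph{Probab. Theory Relat. Fields} \textbf{102} (1995) 393--432.

\bibitem{LG} Le Gall, J.-F.: \emph{Spatial Branching Processes, Random Snakes and Partial Differential Equations.} Birkh\"auser, 1999.

\bibitem{Merle} Merle, M.: Hitting probability of a distant point for the voter model started with a single 1. \emph{Ann. Probab.} \textbf{36} (2008) 807--861.

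\bibitem{MP} Mytnik, L. and Perkins, E.: The dimension of the boundary of super-Brownian motion. \emph{Probab. Theory Relat. Fields} \textbf{174} (2019) 821--885.

\end{thebibliography}
\end{document}
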